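\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mst}{\mathsf{MST}}
\newcommand{\tsp}{\mathsf{TSP}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\local}{\textnormal{\textsf{Local}}}

\title{Simple Sublinear Algorithms for Estimating TSP Cost\\ with a Unit-Weight or a Given MST}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of estimating the cost of an optimal traveling salesman (TSP) tour in an $n$-point metric from few distance queries. Chen, Khanna and Tan showed that $\tilde O(n^{1.5})$ queries suffice to beat the factor $2$ in two settings: when some minimum spanning tree (MST) consists of weight-$1$ edges, and when an MST is supplied with the input. We give short proofs of both theorems, with approximation ratio $2-1/2000$.

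Each algorithm takes three measurements: one on a small set of points, one on randomly sampled small pieces of the metric, and one of matching size. The only non-elementary ingredient is a known estimator for the size of a maximal matching, which the original proof also uses. When the MST is given, substituting a faster known estimator lowers the number of queries to $\tilde O(n^{4/3})$.
\end{abstract}

\section{Introduction}

In any metric, the cost $\mst$ of a minimum spanning tree and the cost $\tsp$ of an optimal traveling salesman tour satisfy $\mst\le\tsp\le 2\cdot\mst$. This relation is the starting point of many algorithms for TSP, including that of Christofides~\cite{Chr76}. It is also the starting point in the \emph{query model}, where an algorithm learns an $n$-point metric $w$ one distance at a time and is charged only for the distances it asks for. Czumaj and Sohler~\cite{CS09} estimate $\mst$ within a factor $1+\delta$ using $\tilde O(n/\delta^{O(1)})$ queries, and hence $\tsp$ within a factor close to $2$. Chen, Kannan and Khanna~\cite{CKK20} showed that some constant factor above $1$ requires $\Omega(n^2)$ queries. We study how to get below $2$.

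\subsection{Our Results}

Ratios below $2$ were first obtained for graphic metrics and $(1,2)$-metrics; see~\cite{CKK20,Beh21,BRRS24}. Chen, Khanna and Tan~\cite{CKT23} then handled two much larger classes of inputs with $\tilde O(n^{1.5})$ queries. These are the main algorithmic results of their paper (Theorems 7 and 8 of the arXiv version), and we prove both. We do not revisit its streaming results. As in~\cite{CKT23}, distances are positive integers and computation is free.

\begin{theorem}\label{thm:unit}
Suppose that an $n$-point metric is promised to have a spanning tree of weight-$1$ edges. There is a randomized algorithm that makes $\tilde O(n^{1.5})$ queries and, with high probability, outputs a number between $\tsp$ and $(2-\frac1{2000})\cdot\tsp$.
\end{theorem}

\begin{theorem}\label{thm:given}
Suppose that a minimum spanning tree of an arbitrary $n$-point metric is given. There is a randomized algorithm that makes $\tilde O(n^{1.5})$ queries and, with high probability, outputs a number between $\tsp$ and $(2-\frac1{2000})\cdot\tsp$.
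\end{theorem}

Our contribution is the proofs. They also give a better constant, as the improvement over $2$ in~\cite{CKT23} is less than $2^{-100}$, and they give the bound $\tilde O(n^{4/3})$ in Theorem~\ref{thm:given} if a faster matching estimator is used (see the end of Section~\ref{sec:alg2}).

Recently, Azarmehr and Behnezhad~\cite{AB26} broke the factor $2$ for all metrics, by building dual solutions of the cut LP on a cell decomposition of the metric. Their theorem needs neither assumption, but its query bound is $O(n^{2-c})$ for an unspecified constant $c>0$, so it does not yield Theorems~\ref{thm:unit} and~\ref{thm:given}. We know of no earlier proofs of these two theorems other than those in~\cite{CKT23}.

\subsection{Technical Overview}

In both settings $\mst$ is known, so it is enough to tell \emph{short} metrics, with $\tsp\approx\mst$, from \emph{long} ones, with $\tsp\approx2\cdot\mst$. In a long metric no set of shortcuts is much cheaper than the part of the MST that it bypasses. In the language of~\cite{CKT23}, the \emph{cover advantage} is small.

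\paragraph{When the MST has weight-$1$ edges.}
We test three consequences of being short. First, a random sample has a tour of cost at most about $n$. Second, almost every bridge of the weight-$1$ graph that cuts off a small set can be bypassed cheaply. Third, if each vertex may choose one neighbor and be chosen three times, then every maximal set of choices has size at least about $3n/4$. If a long metric passes the first two tests, then about a third of the vertices, or more, have all their neighbors in one tiny set, and the third test fails.

The first test limits the number of vertices with large subtrees without locating them. This removes the need to reconstruct long paths of the tree, which is the most involved part of the proof in~\cite{CKT23}. We also need no subgraph reconfigurations and no bounds on graphic TSP.

\paragraph{When the MST is given.}
We cut the tree into small segments and measure the advantage available in three ways: from pairs of points of a net, from one segment at a time, and from a matching of leaves. In a short metric, the matching of Christofides covers the tree at half of its weight. If the first two measurements are small, this forces almost all the weight onto the subtrees that hang inside segments. We split these subtrees into longest paths and move each matching endpoint to the tip of a path, which makes the third measurement large. The analysis is one chain of inequalities about one matching. It replaces the $c$-trees, skeleton walks, extensions and tour modifications of~\cite{CKT23}.

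\paragraph{Ideas taken from earlier work.}
Cover advantage and Lemma~\ref{lem:adv} are from~\cite{CKT23}. So are the ideas of separating small subtrees from large ones, sampling segments, and estimating matchings between subtrees at each weight scale. The set $D$ in Claim~\ref{clm:long} is an offline version of the greedy set in their two-pass streaming algorithm, and plays a role like that of the shortened trees of~\cite{AB26}. Bridges and matchings were used for graphic TSP in~\cite{CKK20}. Maximal matchings with unequal capacities appear in~\cite{KMM12}, and the reduction from weighted to unweighted matching follows~\cite{CS14}. The partition into segments and the decomposition into longest paths are standard~\cite{Fre97,BF04}. Treating links inside pieces separately from links between pieces is familiar from tree augmentation~\cite{Adj19}.

\subsection{Organization}

Sections~\ref{sec:adv} and~\ref{sec:prelim} contain the material common to both algorithms. Part~I proves Theorem~\ref{thm:unit} and Part~II proves Theorem~\ref{thm:given}. The two parts can be read independently.

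\section{Cover Advantage}\label{sec:adv}

Let $T$ be a spanning tree of a metric $(V,w)$. A \emph{link} is any pair of distinct vertices, possibly an edge of $T$. It \emph{covers} the edges of the tree path between its endpoints. For a set $F$ of links, $w(F)$ is its total weight and $\cov(F)$ is the set of tree edges that it covers. The \emph{cover advantage} of $T$ is
\[
\adv(T)=\max_F\ \big\{w(\cov(F))-w(F)\big\}.
\]

\begin{lemma}\label{lem:adv}
$\tsp\le 2w(T)-\adv(T)/2$.
\end{lemma}
\begin{proof}
Let $F$ attain $\adv(T)$, and let $F'$ contain each link of $F$ independently with probability $1/2$. Let the multigraph $H$ consist of $T$, the links of $F'$, and a second copy of each tree edge that is covered by an even number of links of $F'$. Modulo $2$, $H$ is the sum of the cycles that the links of $F'$ close with $T$. So $H$ is connected and has even degrees, and shortcutting an Euler tour gives $\tsp\le w(H)$. Edges of $\cov(F)$ are doubled with probability $1/2$, and the other tree edges always. Hence $\mathbb E[w(H)]=2w(T)-w(\cov(F))/2+w(F)/2$.
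\end{proof}

Fix $\eps=1/2000$ for the rest of the paper. A metric is \emph{short} if $\tsp\le(1+\eps)\mst$, and \emph{long} if $\tsp\ge(2-\eps)\mst$. By Lemma~\ref{lem:adv},
\begin{equation}\label{eq:long}
\adv(T)\le 2\eps\cdot\mst\qquad\text{for every minimum spanning tree $T$ of a long metric.}
\end{equation}

To prove either theorem, it suffices to give an algorithm that, with high probability, \emph{accepts} short metrics and \emph{rejects} long ones. Indeed, if it accepts, then $\mst\le\tsp<(2-\eps)\mst$ and we output $(2-\eps)\mst$. If it rejects, then $(1+\eps)\mst<\tsp\le2\cdot\mst$ and we output $2\cdot\mst$. Since $2/(1+\eps)\le2-\eps$, both outputs lie between $\tsp$ and $(2-\eps)\tsp$.

\section{Preliminaries}\label{sec:prelim}

We assume that $n$ exceeds a large constant, since otherwise we can query everything. For $X\subseteq V$, let $\tsp(X)$ be the cost of an optimal tour of $X$; shortcutting shows that $\tsp(X)\le\tsp$. In a rooted tree $T$, we write $T_v$ for the set of descendants of $v$, including $v$. The \emph{parent edge} of $v$ joins $v$ to its parent. We write $\mu(G)$ for the maximum size of a matching in a graph $G$, and recall that every maximal matching has size at least $\mu(G)/2$.

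We use two tools. By Hoeffding's inequality, $O(\log n)$ samples estimate the mean of a $[0,1]$-valued random variable within $\pm\eps$, with failure probability at most $n^{-2}$. The other tool is the following.

\begin{lemma}[{\cite[Theorem 8]{CKK20}}]\label{lem:match}
Given $\gamma>0$ and access to the adjacency matrix of an $N$-vertex graph, a randomized algorithm making $\tilde O(N^{1.5}/\gamma^2)$ queries estimates the size of some maximal matching within $\pm\gamma N$, with probability at least $2/3$.
\end{lemma}

We always take the median of $O(\log n)$ runs. Except with probability $n^{-2}$, it lies between the smallest size of a maximal matching minus $\gamma N$ and the largest size plus $\gamma N$. Each of our algorithms uses the two tools $O(\log n)$ times, and in the analysis we assume that they never fail.

\part{Query Algorithm I}

In this part we prove Theorem~\ref{thm:unit}. Let $G_1$ be the graph of weight-$1$ edges. It is connected, so $\mst=n-1$. Fix any vertex $r$, and let $T$ be a breadth-first search tree of $G_1$ rooted at $r$. This is a minimum spanning tree, but the algorithm never computes it. Let $s=\lceil n^{1/4}\rceil$.

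\section{Subroutine \local}

For $v\ne r$ and $u\in T_v$, let $h(u,v)$ be the number of edges on the tree path from $u$ to the parent of $v$.

\begin{definition}
A vertex $v$ is \emph{big} if $|T_v|>s$. It is \emph{light} if it is not big and its parent edge is a bridge of $G_1$. A light vertex $v$ is \emph{loose} if $w(u,x)\le h(u,v)/2$ for some $u\in T_v$ and $x\notin T_v$, and \emph{tight} otherwise.
\end{definition}

\begin{lemma}\label{lem:local}
There is a subroutine $\local(v)$ that decides whether $v$ is tight using $O(ns^2)$ queries.
\end{lemma}
\begin{proof}
To \emph{read} a vertex is to query all its distances. Read $v$. If $v=r$ or $v$ has more than $s$ neighbors in $G_1$, then $v$ is not light. Otherwise, for each neighbor $p$, search $G_1-(v,p)$ from $v$, reading every vertex reached, and give up on reaching $r$ or more than $s$ vertices. A search that finishes finds a set $C\not\ni r$ of at most $s$ vertices whose only outgoing edge in $G_1$ is $(v,p)$. This happens exactly when $v$ is light and $p$ is its parent, and then $C=T_v$. Since $T$ is a breadth-first search tree, $h(u,v)$ is one more than the distance from $u$ to $v$ in $G_1[C]$. All vertices of $C$ have been read, so we can check the definition.
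\end{proof}

\section{The Algorithm and its Analysis}

Let $B$ be the bipartite graph that has one copy of $V$ on the left and three copies of $V$ on the right, where the left copy of $u$ is adjacent to the right copies of $v$ iff $w(u,v)=1$.

\begin{enumerate}
\item Let $X$ consist of $r$ and $\lceil 3(n/s)\ln n\rceil$ independent uniformly random vertices. Query all pairs in $X$, and reject if $\tsp(X)>(1+\eps)n$.
\item Run $\local$ on $O(\log n)$ random vertices to estimate the number of tight vertices within $\pm\eps n$. Reject if the estimate exceeds $9\eps n$.
\item Apply Lemma~\ref{lem:match} to $B$ with additive error $0.01n$. Reject if the estimate is below $0.735n$, and accept otherwise.
\end{enumerate}

\paragraph{Proof of Correctness.}
Each step makes $\tilde O(n^{1.5})$ queries. For a big vertex $v$, the set $X$ misses $T_v$ with probability at most $n^{-3}$, so we may assume that $X$ meets $T_v$ for every big $v$. The next two claims complete the proof of Theorem~\ref{thm:unit}.

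\begin{claim}
A short metric is accepted.
\end{claim}
\begin{proof}
Step 1 does not reject, since $\tsp(X)\le\tsp$. Fix an optimal tour, and call its edges of weight at least $2$ \emph{heavy}. The tour has $n$ edges and weight at most $(1+\eps)n$. So there are at most $\eps n$ heavy edges, of total weight at most $2\eps n$.

Let $v$ be tight. At least two tour edges leave $T_v$, and only one edge of $G_1$ does. So some heavy edge $(u,x)$ has $u\in T_v$ and $x\notin T_v$, and tightness gives $h(u,v)<2w(u,x)$. Charge $v$ to the endpoint $u$ of this edge. Different ancestors $v$ of $u$ have different positive values $h(u,v)$, so each endpoint of a heavy edge $e$ is charged at most $2w(e)$ times. Thus at most $8\eps n$ vertices are tight, and Step 2 does not reject.

Orient the tour, and consider a maximal matching of $B$, of size $m$. At least $(1-\eps)n-m$ left vertices are unmatched and at distance $1$ from their successors on the tour. These successors are distinct, and all three right copies of each are matched. So $m\ge3((1-\eps)n-m)$, which gives $m\ge\frac34(1-\eps)n>0.745n$. Hence Step 3 accepts.
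\end{proof}

\begin{claim}\label{clm:long}
A long metric is rejected.
\end{claim}
\begin{proof}
Suppose that Steps 1 and 2 do not reject. We exhibit a small vertex cover of $B$. Let $F$ be a set of links maximizing $|\cov(F)|-\frac43w(F)$, and let $D=\cov(F)$. The maximum is nonnegative, so $|D|/4\le|D|-w(F)\le\adv(T)$, and $|D|\le8\eps n$ by~\eqref{eq:long}. Adding a link to $F$ does not increase the objective, so
\begin{equation}\label{eq:D}
\text{every link $e$ covers at most $\tfrac43w(e)$ edges outside $D$.}
\end{equation}

\emph{Big vertices.} Let $b$ be their number. If $v\neq r$ is big, then $X$ has vertices both inside and outside $T_v$, so an optimal tour of $X$ covers the parent edge of $v$ at least twice. Summing~\eqref{eq:D} over this tour gives $2(b-1-|D|)\le\frac43(1+\eps)n$. Hence $b\le(\frac23+9\eps)n+1$.

\emph{Light vertices.} Scan the loose vertices in order of increasing depth. If the parent edge of the current vertex $v$ is unmarked, take $u$ and $x$ witnessing that $v$ is loose. Mark the $h(u,v)$ edges from $u$ to the parent of $v$, and select the link $(u,x)$, which covers them. None of these edges was marked before: an earlier marked path runs upward to a vertex of smaller depth than $v$, so if it had an edge inside $T_v$, it would contain the parent edge of $v$. Thus, if $k$ edges are marked in the end, the selected links weigh at most $k/2$, and $k\le2\,\adv(T)\le4\eps n$. Every loose vertex has its parent edge marked, so there are at most $4\eps n$ of them. By Step 2 there are at most $10\eps n$ tight vertices, and hence at most $14\eps n$ light vertices.

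\emph{Non-bridges.} Let $U$ be the set of endpoints of edges of $D$, so $|U|\le16\eps n$. An edge $e$ of $G_1$ outside $T$ covers a path of at least two edges, and by~\eqref{eq:D} all but at most one of them lie in $D$. So $e$, and every edge of this path, has an endpoint in $U$. Every non-bridge of $G_1$ is such an edge $e$ or lies on such a path, and therefore has an endpoint in $U$.

Now take the left copies of the big vertices, of the light vertices and of the parents of light vertices, together with all four copies of each vertex of $U$. This set covers the edges of $B$ that come from non-bridges. It also covers those that come from bridges, because a bridge is the parent edge of a vertex that is either light, or big with a big parent. Consequently
\[
\mu(B)\le(\tfrac23+9\eps)n+1+28\eps n+64\eps n<0.72n,
\]
and Step 3 rejects.
\end{proof}

\part{Query Algorithm II}

In this part we prove Theorem~\ref{thm:given}. We query the edges of the given tree $T$, root it at any vertex $r$, and rescale the metric so that $w(T)=1$. (Integrality is not used in this part.) We write $d_T$ for distance along $T$, so $w\le d_T$. Let $s=\lceil n^{1/3}\rceil$.

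\section{Subroutines}

\subsection{Segments and Pendant Paths}

The constructions in this subsection need no further queries.

\begin{lemma}
There is a set $X\ni r$ of $O(n/s)$ vertices such that each component of $T-X$ has at most $s$ vertices, one neighbor in $X$ above it, and at most one neighbor in $X$ below it.
\end{lemma}
\begin{proof}
Repeatedly take a lowest vertex whose remaining subtree has more than $s$ vertices, put it in $X$, and delete that subtree. This happens at most $n/s$ times, and the components of $T-X$ then have at most $s$ vertices. Add $r$, and close $X$ under lowest common ancestors, which at most doubles its size. If a component had two neighbors below it, it would contain their lowest common ancestor.
\end{proof}

A \emph{segment} is the subtree formed by the edges incident to one component of $T-X$, or a single tree edge with both ends in $X$. The segments partition the edges of $T$. Each has at most $s+2$ vertices, and a vertex outside $X$ lies in only one segment. If a segment has two vertices in $X$, the path between them is its \emph{spine}. A spine is determined by its lower end, so there are at most $|X|$ spines.

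A vertex $z$ is \emph{pendant} if $T_z\cap X=\emptyset$, and then its parent edge is also called pendant. In this case $T_z$ and the parent edge of $z$ lie in a single segment. Every other tree edge has a vertex of $X$ below it, and so lies on a spine. A link is \emph{internal} if some segment contains both its endpoints, and \emph{external} otherwise.

\begin{observation}\label{obs:ext}
\textnormal{(a)} An external link with endpoint $u$ covers every pendant edge above $u$.

\textnormal{(b)} Every set of external links has a subset of at most $2|X|$ links that covers the same spine edges.
\end{observation}
\begin{proof}
(a) The subtree below such an edge contains $u$ and lies in one segment, so it does not contain the other endpoint.

(b) If an external link covers an edge of a spine, then its tree path leaves that segment, necessarily through an end of the spine. So the link covers a prefix or a suffix of the spine. For each spine, keep a link covering the longest prefix and a link covering the longest suffix.
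\end{proof}

Let each pendant vertex $z$ \emph{choose} the leaf of $T_z$ farthest from $z$ under $d_T$, with ties broken by a fixed order on leaves. If $z$ chooses $v$, so does every vertex between $z$ and $v$. Thus the parent edges of the vertices that choose a pendant leaf $v$ form a path $P_v$ going up from $v$. These paths partition the pendant edges. Let $\ell_v=w(P_v)$.

\subsection{Three Measurements of Cover Advantage}

\paragraph{Links on a net.}
Let $\rho=\eps/(8|X|)$, and let $Y$ be a maximal set of vertices whose pairwise tree distances exceed $\rho$. Every vertex is within tree distance $\rho$ of $Y$. An Euler tour of $T$ has length $2$, so $|Y|\le2/\rho=O(n/s)$. Let $\alpha_1$ be the maximum of $w(\cov(F))-w(F)$ over all sets $F$ of links with both endpoints in $Y$.

\paragraph{One segment at a time.}
For a segment $S$, let $a(S)$ be the maximum of $w(\cov(F)\cap S)-w(F)$ over all sets $F$ of links that each have an endpoint in $S$. Let $\alpha_2=\sum_Sa(S)$.

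\paragraph{Matchings of leaves.}
The \emph{gain} of two pendant leaves $v,v'$ in different segments is
\[
g(v,v')=\ell_v+\ell_{v'}-\max\{\ell_v,\ \ell_{v'},\ w(v,v')\}\ \le\ \min\{\ell_v,\ell_{v'}\}.
\]
Let $k=\lceil\log_2(n/\eps)\rceil$, and let $\tau$ range over $1,2^{-1},\dots,2^{-k}$. The graph $G_\tau$ has as vertices the pendant leaves with $\ell_v\ge\tau$, and as edges the pairs of gain at least $\tau$. It has at most $1/\tau$ vertices. Let $\alpha_3=\sum_\tau\tau\cdot\mu(G_\tau)$. Summing a geometric series shows that
\begin{equation}\label{eq:geo}
\sum_{\tau\le g}\tau\ \ge\ g-\eps/n\quad\text{for all }g\le1,\qquad\qquad \sum_{\tau\le g}\tau\ \le\ 2g\quad\text{for all }g\ge0.
\end{equation}

Write $\Phi=\alpha_1+\alpha_2+\alpha_3$.

\begin{lemma}\label{lem:upper}
$\Phi\le6\,\adv(T)$.
\end{lemma}
\begin{proof}
By definition $\alpha_1\le\adv(T)$. Segments are edge-disjoint, so the union of the link sets attaining the values $a(S)$ shows that $\alpha_2\le\adv(T)$. Build a matching $M$ greedily from the pairs of positive gain, in order of decreasing gain. Its pairs of gain at least $\tau$ form a maximal matching of $G_\tau$, so there are at least $\mu(G_\tau)/2$ of them. By~\eqref{eq:geo}, $\alpha_3\le4\sum_{e\in M}g(e)$. By Observation~\ref{obs:ext}(a), a link $(v,v')\in M$ covers $P_v$ and $P_{v'}$, and all these paths are edge-disjoint. Hence $\sum_{e\in M}g(e)\le\adv(T)$.
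\end{proof}

\begin{lemma}\label{lem:est}
With $\tilde O(n^{1.5})$ queries we can compute, with high probability, a number $\hat\Phi$ such that $\Phi/2-2\eps\le\hat\Phi\le\Phi+2\eps$.
\end{lemma}
\begin{proof}
Querying the $O(n^2/s^2)$ pairs in $Y$ determines $\alpha_1$. If a segment $S$ is drawn with probability $w(S)$, then $a(S)/w(S)$ lies in $[0,1]$, has mean $\alpha_2$, and is determined by $O(ns)$ queries. So $O(\log n)$ samples give $\alpha_2$ within $\pm\eps$. Finally, apply Lemma~\ref{lem:match} with $\gamma=\eps/(k+1)$ to each $G_\tau$, where an adjacency query costs one distance query. The estimate lies between $\mu(G_\tau)/2-\gamma/\tau$ and $\mu(G_\tau)+\gamma/\tau$. Multiplying by $\tau$ and summing gives a number between $\alpha_3/2-\eps$ and $\alpha_3+\eps$. Let $\hat\Phi$ be the sum of the three results.
\end{proof}

\section{The Main Algorithm and its Analysis}\label{sec:alg2}

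\paragraph{Algorithm.}
Compute $\hat\Phi$ by Lemma~\ref{lem:est}. Accept if $\hat\Phi\ge0.01$, and reject otherwise.

\paragraph{Proof of Correctness.}
We use the following lemma, which is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
If the metric is short, then $8\alpha_1+13\alpha_2+\alpha_3\ge\frac12-14\eps$.
\end{lemma}

If the metric is long, then~\eqref{eq:long} and Lemma~\ref{lem:upper} give $\hat\Phi\le12\eps+2\eps=0.007$. If it is short, then Lemma~\ref{lem:key} gives $\hat\Phi\ge(\frac12-14\eps)/26-2\eps>0.017$. Theorem~\ref{thm:given} follows.

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Shortcut an optimal tour to the vertices of odd degree in $T$. Its edges split alternately into two perfect matchings on these vertices. Let $F$ be the cheaper one, so $w(F)\le(1+\eps)/2$. Each side of a tree edge contains an odd number of odd-degree vertices, so $F$ covers all of $T$.

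Partition $F$ into three sets. The set $I$ contains the internal links. The set $L$ contains the at most $2|X|$ links obtained by applying Observation~\ref{obs:ext}(b) to the external links. The set $E$ contains the remaining external links. Let $D=\cov(I\cup L)$. Then $D$ contains all spine edges, and every tree edge outside $D$ is a pendant edge covered by $E$. We first bound the weight of $D$.

\begin{claim}\label{clm:D}
$w(D)\le2\alpha_1+3\alpha_2+3\eps$.
\end{claim}
\begin{proof}
Move each endpoint of each link of $L$ to a vertex of $Y$ within tree distance $\rho$, discarding a link if its endpoints merge. Each move adds at most $\rho$ to the weight of the link and uncovers tree edges of weight at most $\rho$. The total loss is at most $4\rho|L|\le\eps$, so $w(\cov(L))\le w(L)+\alpha_1+\eps$. Each link of $I$ covers edges of a single segment, so $w(\cov(I))\le w(I)+\alpha_2$. Together,
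\begin{equation}\label{eq:one}
w(D)\le w(I)+w(L)+\alpha_1+\alpha_2+\eps.
\end{equation}
For a segment $S$, let $E_S$ be the set of links of $E$ with a pendant endpoint in $S$. An edge of $S$ outside $D$ is pendant and is covered by a link of $E$. That link has an endpoint below the edge, so it belongs to $E_S$. Hence $w(S\setminus D)\le w(E_S)+a(S)$. Each link belongs to at most two sets $E_S$, so
\begin{equation}\label{eq:two}
1-w(D)\le2w(E)+\alpha_2.
\end{equation}
Add twice~\eqref{eq:one} to~\eqref{eq:two}, and use $2w(F)\le1+\eps$.
\end{proof}

For a pendant leaf $v$, let $q_v$ be the weight of the edges of $P_v$ that $E$ does not cover, and let $Q=\sum_vq_v$. Since $F$ covers $T$ and every edge outside $D$ is a pendant edge covered by $E$,
\begin{equation}\label{eq:Q}
Q\le w(D)\qquad\text{and}\qquad\sum_v\ell_v-Q\ge1-w(D).
\end{equation}
Next we attach leaves to the endpoints of links of $E$.

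\begin{claim}\label{clm:K}
There is a set $K$ of pendant leaves with $\sum_{v\in K}\ell_v\ge1-w(D)$, and there are distinct pendant vertices $u_v$ for $v\in K$, with the following properties. The vertex $u_v$ lies in the segment of $v$, satisfies $w(u_v,v)\le2q_v$, and is an endpoint of a link of $E$ that covers weight $\ell_v-q_v$ of $P_v$.
\end{claim}
\begin{proof}
Discard the leaves with $q_v=\ell_v$. For any other leaf $v$, consider the lowest edge of $P_v$ covered by $E$. Let $z_v$ be its lower end, and let $u_v\in T_{z_v}$ be an endpoint of a link of $E$ covering it. By Observation~\ref{obs:ext}(a), this link covers all of $P_v$ above $z_v$. That part therefore has weight $\ell_v-q_v$, and $d_T(z_v,v)=q_v$. Since $z_v$ chose $v$,
\begin{equation}\label{eq:deep}
\text{every vertex of $T_{z_v}$ is within tree distance $q_v$ of $z_v$.}
\end{equation}
In particular $w(u_v,v)\le2q_v$.

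It remains to make the vertices $u_v$ distinct. Let $v_1,v_2,\dots$ be the leaves with $u_{v_i}=u$ for some fixed $u$. The vertices $z_{v_i}$ are distinct ancestors of $u$, and we index them from top to bottom. The path $P_{v_{i+1}}$ has an edge below $z_{v_i}$ and avoids the parent edge of $z_{v_i}$, so it lies within $T_{z_{v_i}}$. By~\eqref{eq:deep}, $\ell_{v_{i+1}}\le q_{v_i}$. Keep $v_1$ and discard the others, and let $K$ be the set of leaves kept over all $u$. Each discarded length is bounded by the $q$-value of a different leaf, so the discarded lengths sum to at most $Q$. Now apply~\eqref{eq:Q}.
\end{proof}

Since $E$ is a matching, each $v\in K$ belongs to exactly one link of $E$, namely the one at $u_v$, and each link has at most two leaves. For $e\in E$, let $m_e$ be the maximum of $w(e)$ and the values $\ell_v$ of its leaves.

Whenever $m_e>w(e)$, pick a leaf $v$ of $e$ with $\ell_v=m_e$, and assign $e$ to the segment of $v$. The link $e$ has an endpoint in this segment, and covers weight $m_e-q_v$ of $P_v$. The paths $P_v$ are edge-disjoint. So by the definition of $\alpha_2$, the quantities $m_e-q_v-w(e)$ sum to at most $\alpha_2$ over these links. Therefore
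\begin{equation}\label{eq:m}
\sum_{e\in E}m_e\le w(E)+Q+\alpha_2.
\end{equation}

Let $M$ consist of the pairs $(v,v')$ of leaves that belong to the same link $e\in E$. These pairs are disjoint. The two leaves of a pair lie in different segments, because $e$ is external. Also $w(v,v')\le w(e)+2q_v+2q_{v'}$, so
\[
g(v,v')\ge\ell_v+\ell_{v'}-m_e-2q_v-2q_{v'}.
\]
If $e$ has a single leaf $v$, then $0\ge\ell_v-m_e$. Summing over $E$, and using Claim~\ref{clm:K}, \eqref{eq:m} and~\eqref{eq:Q}, we get
\[
\sum_{(v,v')\in M}g(v,v')\ \ge\ \sum_{v\in K}\ell_v-\sum_{e\in E}m_e-2Q\ \ge\ 1-w(F)-4w(D)-\alpha_2.
\]
The pairs of $M$ with gain at least $\tau$ form a matching in $G_\tau$. So by~\eqref{eq:geo}, $\alpha_3$ is at least the left-hand side minus $\eps$. With Claim~\ref{clm:D}, this gives
\[
\alpha_3\ \ge\ \frac{1-\eps}2-4(2\alpha_1+3\alpha_2+3\eps)-\alpha_2-\eps\ \ge\ \frac12-14\eps-8\alpha_1-13\alpha_2,
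\]
which proves Lemma~\ref{lem:key}. \qed

\paragraph{Remark.}
In Lemma~\ref{lem:est}, the estimates of $\alpha_1$ and $\alpha_2$ cost only $\tilde O(n^{4/3})$ queries. Behnezhad~\cite[Theorem 1.4]{Beh21} computes a number between $\mu(G)/2-\gamma N$ and $\mu(G)$ for an $N$-vertex graph $G$, with probability $1-1/\mathrm{poly}(N)$, using $\tilde O(N/\gamma^3)$ adjacency matrix queries. This guarantee is all that Lemma~\ref{lem:est} needs, and graphs $G_\tau$ with at most $\sqrt n$ vertices can be read in full. Hence Theorem~\ref{thm:given} holds with $\tilde O(n^{4/3})$ queries.

\section{Future Directions}

We have given short proofs that $\tilde O(n^{1.5})$ queries beat the factor $2$ when the MST has weight-$1$ edges or is given. Two questions remain. Do $\tilde O(n)$ queries suffice in either setting, as they do for graphic metrics~\cite{CKK20}? Can tests of this kind simplify the algorithm of~\cite{AB26} for general metrics, or bring its query complexity down to $\tilde O(n^{1.5})$?

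\end{document}
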